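\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\prototest}{{\tt prototest}}
\newcommand{\protolasso}{{\tt protolasso}}
\newcommand{\Pb}{\bar\Phi}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{The price of false discovery rate control after selecting prototypes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Post selection inference attaches an exact p-value to each cluster prototype or lasso variable, and it is natural to pass these p-values to the Benjamini--Hochberg (BH) procedure. For ordinary Gaussian tests, the false discovery rate (FDR) of BH has a bound that is free of the number of tests and of their correlations. We show that conditioning on selection destroys this protection. In marginal testing of $K$ prototypes, the FDR under the global null can be arbitrarily close to one at every nominal level $\alpha$. This happens even when correlations are nearly one within clusters and nearly zero between them. For the lasso on prototypes, the worst-case FDR given the selection has exact order $\min(1,\alpha\log K)$, so the Benjamini--Yekutieli correction is necessary up to a constant. For the ordinary lasso the conditional FDR can also approach one. We then show how to recover finite sample FDR control for every design without splitting the sample.
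\end{abstract}

\section{Introduction}

Our setting is the Gaussian linear model
\begin{equation}\label{model}
y=X\beta+\epsilon,\qquad \epsilon\sim N(0,I_n),
\end{equation}
with a fixed $n\times N$ matrix $X$ whose columns have unit norm. Write $\mu=X\beta$. When the columns fall into $K$ highly correlated clusters, \citet{RT} propose to keep from each cluster the feature most correlated with $y$. These prototypes are either tested one at a time (\prototest) or passed to the lasso (\protolasso). In both cases the polyhedral lemma of \citet{LSST} and \citet{TTLT} supplies p-values that are exactly uniform under their null hypotheses, despite the selection.

An analyst with many clusters will next want to control the FDR. Reid and Tibshirani apply the BH procedure to the \prototest\ p-values and find in simulations that it works. They note that dependence rules out the usual finite sample guarantee, and they expect the asymptotic theory of \citet{STS} to apply. There is a good reason for optimism. \citet{Wei} recently proved that for ordinary Gaussian tests the FDR of BH is $O(\alpha\log(1/\alpha))$, whatever the number of tests and their correlations. For selective p-values, the only general guarantee we know is that of \citet{BY}, valid under arbitrary dependence:
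\begin{equation}\label{BY}
{\rm FDR}\le \alpha H_K,\qquad H_K=1+\tfrac12+\dots+\tfrac1K .
\end{equation}

The purpose of this paper is to decide which of these two bounds describes selective p-values. The answer is the second. Our results are as follows.
\begin{enumerate}
\item {\bf Marginal testing.} For \prototest, the FDR under the global null can be of order $\min\{1,\alpha\log K/\log(1/\alpha)\}$ for small $\alpha$ and large $K$. At every fixed $\alpha$ its worst case tends to one as $K$ grows (Theorem~\ref{thm:test}). This is the ordinary, unconditional FDR, and the clusters in the example are as tight and as well separated as we please.
\item {\bf Sparse regression.} For \protolasso, the worst-case FDR given the selection event matches (\ref{BY}) up to a universal constant (Theorem~\ref{thm:proto}). For the ordinary lasso it can be arbitrarily close to one (Theorem~\ref{thm:lasso}).
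\item {\bf Exact control.} Conditional calibration restores FDR control for all three procedures and every design (Theorem~\ref{thm:cal}). After the lasso, BH itself is valid under a simple sign condition (Corollary~\ref{cor:pos}).
\end{enumerate}

To see how the first result can be true, think of each cluster as a large cloud of near copies of one feature, with the $K$ central features orthogonal. We note four things.
\begin{itemize}
\item Taking the best of the copies adds a nearly constant bias $\kappa$ to each test statistic. The $K$ statistics are nearly independent.
\item The selective p-value does not subtract $\kappa$. It corrects the bias on average, through a truncation limit that depends on the gap between the prototype and its closest rival.
\item When that gap happens to be large, the bias is left uncorrected. A statistic near $x$ then gets a p-value that is too small by a factor of about $e^{\kappa x}$.
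\item The gaps are governed by the tiny differences between the copies, and these differences can be shared by all clusters. We arrange that the gap is large for every cluster whose statistic lands in a certain random interval. There are many intervals to try, and BH needs only one.
\end{itemize}

The rest of the paper runs as follows. Section~\ref{sec:rel} covers earlier work and Section~\ref{sec:setup} defines the p-values. Sections~\ref{sec:test} and~\ref{sec:reg} treat marginal testing and sparse regression. Section~\ref{sec:cal} gives the positive results, and Section~\ref{sec:disc} discusses what remains open. The longer proofs are in Appendices A--C.

\section{Related work}\label{sec:rel}

Truncated Gaussian p-values were developed for the lasso by \citet{LSST}, for sequential regression by \citet{TTLT}, and for marginal screening by \citet{LT}. \citet{FST} give the general conditional theory. Both routes to FDR control have been taken with such p-values. \citet{Lee} uses the harmonic correction after the lasso. \citet{TLT} and \citet{HMC}, like \citet{RT}, use uncorrected BH and study its FDR by simulation. Other costs of conditioning are known. \citet{KL} show that the associated intervals can have infinite expected length, and \citet{GS} show that conditional procedures can be dominated by unconditional ones. Those costs concern power, whereas ours concerns validity.

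The BH procedure \citep{BH} controls the FDR under independence and under positive regression dependence \citep{BY}. The factor $H_K$ cannot be improved over all joint distributions \citep{Hommel,GuoRao}, but the extremal distributions are built by hand and do not come from a Gaussian model. For Gaussian tests, \citet{Dobriban} and \citet{Lei} showed that BH can exceed its level when signals are present. Under the global null the excess is bounded. We use the following result of \citet{Wei}: for any centered Gaussian vector with unit variances, BH at level $t$ applied to the two-sided p-values makes a rejection with probability at most $et$. Our examples show that no bound of this kind survives conditioning, although the noise in them is independent and Gaussian.

Two ideas are borrowed. The polyhedron in Section~\ref{sec:reg} uses a staircase of quadrants of equal probability, the classical device behind the logarithmic loss for the strong maximal function \citep{JMZ}. The method of Section~\ref{sec:cal}, including its randomized pruning step, is a form of the conditional calibration of \citet{FL}.

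\section{Prototypes and post selection p-values}\label{sec:setup}

Let $\Pb$ be the standard normal survival function. Suppose that a selection event is a polyhedron $\{y\in P\}$, and that we wish to test $\eta^\top\mu=0$ for a unit vector $\eta$ determined by the selection. Put $T=\eta^\top y$ and let $\mathcal V^-\le\mathcal V^+$ be the endpoints of the interval $\{T+t: y+t\eta\in P\}$. The selective p-value is
\begin{equation}\label{pv}
p=\frac{\Pb(T)-\Pb(\mathcal V^+)}{\Pb(\mathcal V^-)-\Pb(\mathcal V^+)} .
\end{equation}
The polyhedral lemma says that, given $y\in P$ and $y-T\eta$, the statistic $T$ is $N(\eta^\top\mu,1)$ truncated to $[\mathcal V^-,\mathcal V^+]$. So $p$ is conditionally uniform under the null hypothesis. We consider three uses of (\ref{pv}).
\begin{enumerate}
\item {\em Prototest.} In cluster $k$, choose the feature $x_j$ that maximizes $|x_j^\top y|$, and let $s$ be the sign of $x_j^\top y$. The p-value $p_k$ conditions on this feature and sign, and uses $\eta=sx_j$.
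\item {\em Protolasso.} Minimize $\frac12\|y-X_{\hat P}b\|^2+\lambda\|b\|_1$ over $b$, where $\hat P$ is the set of prototypes and $\lambda$ is fixed. Condition on all prototypes and their signs, on the active set $M$, and on the signs $s_j$ of the active coefficients. For $j\in M$, take $\eta_j$ proportional to $s_jX_M(X_M^\top X_M)^{-1}e_j$.
\item {\em The lasso.} Do the same with all columns of $X$, conditioning on the active set and its signs.
\end{enumerate}
These p-values are one-sided, in the direction of the observed sign. The two-sided version $2\min(p,1-p)$ is at most $2p$, so our lower bounds hold for it with $\alpha$ replaced by $\alpha/2$.

Given $K$ p-values, BH at level $\alpha$ finds the largest $r$ such that $r$ of them are at most $\alpha r/K$, and rejects those hypotheses. Under the global null $\beta=0$, its FDR is the probability of any rejection. We use two elementary bounds. For $t\ge0$,
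\begin{align}
y-t\eta\in P\quad&\Longrightarrow\quad p\le \Pb(T)/\Pb(T-t),\label{back}\\
\Pb(x+t)&\le e^{-xt}\,\Pb(x).\label{tail}
\end{align}
The first holds because $p\le\Pb(T)/\Pb(\mathcal V^-)$ and $\mathcal V^-\le T-t$. The second follows by integrating $\phi(u+t)\le e^{-xt}\phi(u)$ over $u\ge x$.

\section{Marginal testing: the FDR of Prototest}\label{sec:test}

\subsection{A design with nearly ideal clusters}

Fix $K$ and two constants $\kappa,z>0$, and let $d$ be a large integer. Take orthonormal vectors $e_1,\dots,e_K,f_1,\dots,f_d$ in $\R^{K+d+1}$, all orthogonal to the constant vector, and put
\[
\bar f=\frac1{\sqrt d}\sum_{i=1}^d f_i,\qquad \omega=z\sqrt{2\pi},\qquad \sin\varphi=\frac{\omega}{\sqrt d},\qquad \delta=\frac{\kappa\sqrt{\pi/2}}{d},
\]
with $0<\varphi<\pi/2$. Rotate the plane spanned by $e_k$ and $\bar f$ through the angle $\varphi$. The images of $e_k,f_1,\dots,f_d$ are the orthonormal vectors
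\[
m_k=e_k\cos\varphi+\bar f\sin\varphi,\qquad
b_{ki}=f_i+\frac{(\cos\varphi-1)\bar f-e_k\sin\varphi}{\sqrt d}.
\]
Cluster $k$ consists of the $2^d$ centered unit vectors
\begin{equation}\label{design}
x_{k,v}=\frac1c\Big(m_k+\delta\sum_{i=1}^d v_ib_{ki}\Big),\qquad v\in\{-1,1\}^d,\quad c=\sqrt{1+d\delta^2}.
\end{equation}
Each $x_{k,v}$ is within $O(d^{-1/2})$ of $e_k$. As $d\to\infty$, correlations therefore tend to one within clusters and to zero between them. Single, average or complete linkage recovers the clusters exactly.

\begin{lemma}\label{lem:limit}
Let $\xi_1,\dots,\xi_K$ be independent standard normal variables, and let $\Pi$ be an independent Poisson process of rate $z$ on $\R$. Put $L_k=(2z/\kappa)\,{\rm dist}(\xi_k,\Pi)$. Under $\beta=0$, as $d\to\infty$, the \prototest\ statistics and p-values for the design (\ref{design}) converge jointly in distribution to
\begin{equation}\label{limit}
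T_k=|\xi_k|+\kappa,\qquad p_k=\frac{\Pb(|\xi_k|+\kappa)}{\Pb\big(\kappa+(|\xi_k|-L_k)_+\big)},\qquad k=1,\dots,K.
\end{equation}
\end{lemma}

The limiting statistics are independent, and BH would be exact if applied to $2\Pb(T_k-\kappa)$. The selective p-values are dependent, because all clusters share the one process $\Pi$.

\subsection{The FDR can approach one}

\begin{theorem}\label{thm:test}
Let $0<\alpha<1$, $\ell=\log(50/\alpha)$ and $\tau>0$, and suppose that $2\ell\le z\le\sqrt{\log K}$. There is a design with $K$ clusters of centered unit-norm features such that:
\begin{enumerate}
\item correlations exceed $1-\tau$ within clusters, and are below $\tau$ in absolute value between clusters;
\item under $\beta=0$, BH at level $\alpha$ applied to the \prototest\ p-values makes at least $K\Pb(z)/4$ rejections with probability at least
\[
\big(1-K^{-1/3}\big)\Big\{1-\exp\Big(-\frac{\alpha z^2}{300\,\ell}\Big)\Big\}.
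\]
\end{enumerate}
\end{theorem}

The lemma and the theorem are proved in Appendix A. Two choices of $z$ are of interest.
\begin{itemize}
\item With $z=\sqrt{\log K}$, the worst-case FDR tends to one whenever $\alpha\log K/\ell\to\infty$. By (\ref{BY}) it tends to zero whenever $\alpha\log K\to0$. These two conditions differ only by the factor $\ell$.
\item With $z$ large and fixed, and $K\to\infty$, BH falsely rejects a positive fraction of all clusters with probability close to one. So the empirical distribution of the null p-values does not converge to the uniform law, and the weak dependence condition of \citet{STS} fails. No bound on the correlations between clusters is enough to imply it.
\end{itemize}

Large clusters are essential to the example, as the next bound shows.

\begin{proposition}\label{prop:size}
For any design with $N$ unit-norm features in $K$ clusters, the FDR of BH on the \prototest\ p-values is at most $e\alpha N/K$ under $\beta=0$.
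\end{proposition}
\begin{proof}
Moving $y$ along the signed prototype preserves the selection, so $\mathcal V^+=\infty$. The sign constraint gives $\mathcal V^-\ge0$. Hence $p_k\ge2\Pb(T_k)$, the unadjusted two-sided p-value of the prototype. If $r$ of the $p_k$ are at most $\alpha r/K$, then BH at level $\alpha N/K$ applied to all $N$ unadjusted p-values makes a rejection. Now apply the bound of \citet{Wei}.
\end{proof}

\section{Sparse regression: the FDR of Protolasso and the lasso}\label{sec:reg}

In the regression procedures all p-values condition on one common event. The natural criterion is then the FDR given that event, and (\ref{BY}) bounds it by $\alpha H_K$ when at most $K$ variables are active. One might hope that convexity of the common event gives a better bound. Write
\[
b(K,\alpha)=\big(1-K^{-1/3}\big)\big(1-e^{-\alpha\log K/1000}\big).
\]

\begin{theorem}\label{thm:proto}
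Let $0<\alpha<1$ and $K\ge(33/\alpha)^6$. There are a design with $K$ clusters, a penalty $\lambda$, and a \protolasso\ selection event of positive probability with the following properties. The $K$ prototypes are orthonormal and all are active. Under $\beta=0$, the FDR of BH at level $\alpha$, given the event, is at least $b(K,\alpha)$.

Consequently, in this range of $K$, the worst-case conditional FDR lies between two universal constant multiples of $\min(1,\alpha\log K)$.
\end{theorem}

The phenomenon does not require a clustering step.

\begin{theorem}\label{thm:lasso}
Let $0<\alpha<1$ and $\tau>0$. There are a design of full column rank, a vector $\beta$ with one nonzero entry, a penalty, and a lasso active set and sign vector of positive probability, such that the conditional FDR of BH at level $\alpha$ is at least $1-\tau$.
\end{theorem}

Both theorems come from one polyhedron, constructed in Appendix B. The tests are divided into groups, and each group shares two convex constraints, with independent exponential slacks $E_1$ and $E_2$. A test whose statistic is at height $j$ escapes truncation if, roughly,
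\[
E_1\ge j/4\quad\text{and}\quad E_2\ge(2h-j)/4,\qquad h\le j<2h,
\]
where $h$ is of order $\log K$. These quadrants all have the same probability, and they overlap little. We choose the number of groups so that each height gives BH a fresh chance, of order $\alpha$, to make a rejection.

The results determine how far the nominal level must be lowered.

\begin{corollary}
Fix a target FDR $q\in(0,1)$. Let $\alpha_K$ be the supremum of the nominal levels at which BH has FDR at most $q$ for every design with $K$ clusters. As $K\to\infty$, $\alpha_K$ is of order $1/\log K$ for \protolasso, where the FDR is conditional on the selection. For \prototest,
\[
\frac q{H_K}\le\alpha_K\le C_q\,\frac{\log\log K}{\log K}
\]
for a constant $C_q$ and all large $K$.
\end{corollary}
\begin{proof}
The lower bounds are (\ref{BY}). For the upper bounds, take $\alpha=C/\log K$ in Theorem~\ref{thm:proto}, and take $\alpha=C\log\log K/\log K$ and $z^2=\log K$ in Theorem~\ref{thm:test}. If $C$ is large enough, the FDR exceeds $q$ for all large $K$. Under the global null the FDR is nondecreasing in $\alpha$.
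\end{proof}

\section{FDR control for the selected prototypes}\label{sec:cal}

The lower bounds concern a correction that must work for all designs at once. The analyst knows $X$, and can instead measure the dependence in the design at hand.

Let $S_k$ consist of the selection outcome on which $p_k$ conditions, together with $y-T_k\eta_k$. Given $S_k$, the response lies on a known interval of a line. Under the $k$th null hypothesis its conditional law is a known truncated Gaussian, and we write $\E_0$ for the corresponding expectation. For the two regression procedures, $K$ now denotes the number of active variables. Fix a working level $\alpha_0$.

\medskip
\centerline{\bf Calibrated testing of the selected variables}
\begin{enumerate}
\item {\em Screen.} Let $R=R(y)$ be the set rejected by BH at level $\alpha_0$.
\item {\em Calibrate.} For $k\in R$, compute the one-dimensional integral
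\[
\gamma_k=\frac K\alpha\,\E_0\Big[\frac{\one\{k\in R\}}{|R|\vee1}\;\Big|\;S_k\Big],
\]
recomputing all the p-values as $y$ moves along the line.
\item {\em Prune.} Draw independent uniform variables $U_k$. Let $\hat r\ge0$ be the largest $r$ such that at least $r$ indices $k\in R$ satisfy $U_k\gamma_k|R|\le r$. Reject the $k\in R$ with $U_k\gamma_k|R|\le\hat r$.
\end{enumerate}

\begin{theorem}\label{thm:cal}
For every $X$, $\beta$ and $\alpha_0$, this procedure has FDR at most $\alpha$. For \protolasso\ and the lasso this holds given the selection event. If $\gamma_k\le1$ for all $k\in R$, the procedure rejects all of $R$. Moreover, $\gamma_k\le H_K\alpha_0/\alpha$ always, and $\gamma_k\le\alpha_0/\alpha$ if $|R|$ is nondecreasing in $T_k$ given $S_k$.
\end{theorem}

The choice $\alpha_0=\alpha/H_K$ reproduces the Benjamini--Yekutieli procedure. A larger $\alpha_0$ remains valid, and loses no discoveries to pruning as long as the computed $\gamma_k$ are at most one. In one useful case no computation is needed.

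\begin{corollary}\label{cor:pos}
Suppose the lasso selects $M$ with signs $s$, and that every entry of ${\rm diag}(s)(X_M^\top X_M)^{-1}{\rm diag}(s)$ is nonnegative. Then BH at level $\alpha$, applied to the one-sided p-values (\ref{pv}), has FDR at most $\alpha$ given $(M,s)$.
\end{corollary}

Both statements are proved in Appendix C.

\section{Discussion}\label{sec:disc}

An exact selective p-value is uniform only after averaging over its truncation limits. When many tests share those limits, they can be too small together, and at many different thresholds. We have shown that this can cost a logarithmic factor in $K$, the most that any dependence can cost. For \prototest\ it can happen when the test statistics themselves are almost independent.

These are worst-case results. The designs have very large clusters and our constants are crude, so there is no conflict with the favorable simulations in earlier work. The theorems show that such simulations cannot be turned into a general guarantee.

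Three questions remain. We do not know whether the factor $\ell$ in Theorem~\ref{thm:test} is needed. We do not know the correct dependence on cluster size, which Proposition~\ref{prop:size} bounds only linearly. Finally, the selection events in Section~\ref{sec:reg} have very small probability. They rule out a conditional guarantee, but we have not determined the worst-case FDR of the regression procedures after averaging over selection events.

\section*{Appendix A: \textit{Proofs for marginal testing}}

\subsection*{Proof of Lemma~\ref{lem:limit}}

Put $\xi_k=e_k^\top y$, $Y_i=f_i^\top y$, $\bar Y=\bar f^\top y$, $A_k=m_k^\top y$ and $B_{ki}=b_{ki}^\top y$. We have
\[
T_k=\max_v|x_{k,v}^\top y|=\frac1c\Big(|A_k|+\delta\sum_i|B_{ki}|\Big).
\]
Up to a null set, the prototype is $x_{k,v}$ with sign $s$ exactly when $sA_k\ge0$ and $sv_iB_{ki}\ge0$ for all $i$. The vectors $m_k,b_{k1},\dots,b_{kd}$ are orthonormal. Replacing $y$ by $y-t\,sx_{k,v}$ therefore lowers $sA_k$ by $t/c$, and lowers each $sv_iB_{ki}$ by $t\delta/c$. Thus
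\begin{equation}\label{Vexact}
\mathcal V_k^+=\infty,\qquad \mathcal V_k^-=T_k-c\min\Big\{|A_k|,\ \frac1\delta\min_i|B_{ki}|\Big\}.
\end{equation}

Let $d\to\infty$. Then $c\to1$ and $A_k-\xi_k\to0$ in probability. For each $k$ the $B_{ki}$ are independent standard normal variables, so $\delta\sum_i|B_{ki}|\to\kappa$ in probability. By the definition of $b_{ki}$,
\[
dB_{ki}=dY_i-\omega\xi_k+\Delta,\qquad \Delta=\sqrt d\,(\cos\varphi-1)\bar Y,\qquad |\Delta|\le\frac{\omega^2|\bar Y|}{\sqrt d}.
\]
Let $\Pi_d=\{dY_i/\omega:i\le d\}$, which is independent of the $\xi_k$. Since $\omega/\sqrt{\pi/2}=2z$,
\[
\frac1\delta\min_i|B_{ki}|=\frac{2z}\kappa\,{\rm dist}(\xi_k,\Pi_d)+o_P(1).
\]
If $U$ is a finite union of bounded intervals, of total length $|U|$, then
\[
\Prob(\Pi_d\cap U=\emptyset)=\{1-\Prob(Y_1\in\omega U/d)\}^d\longrightarrow e^{-\omega\phi(0)|U|}=e^{-z|U|}.
\]
Taking $U=\bigcup_k[\xi_k-t_k,\xi_k+t_k]$ shows that, given the $\xi_k$, the $K$ distances converge jointly in law to the distances from $\Pi$. Substituting in (\ref{Vexact}) and (\ref{pv}) gives (\ref{limit}). \qed

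\subsection*{Proof of Theorem~\ref{thm:test}}

Take $\kappa=\ell/z\le1/2$. Note that $\ell>3.9$ and $z>7.8$. We first work in the limit model (\ref{limit}).

\medskip\noindent{\em Step 1: finding a long gap.}
Start at $x_0=z-z/\ell$ and move to the right. The distances to successive points of $\Pi$ are independent exponential variables of rate $z$. Call a gap long if it exceeds $g=(\ell+1)/z$. This has probability $\theta=e^{-\ell-1}=\alpha/(50e)$.

Let $S$ be the total length of the gaps before the first long one. Given the index of that gap, the earlier gaps are independent and stochastically smaller than an exponential variable of rate $z$. The index is geometric with parameter $\theta$. Hence $S$ is stochastically smaller than an exponential variable of rate $z\theta$, and
\begin{equation}\label{gap}
\Prob\Big(S\le\frac z{2\ell}\Big)\ge1-\exp\Big(-\frac{\alpha z^2}{100e\,\ell}\Big).
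\end{equation}
Fix a realization of $\Pi$ in this event, and put
\[
x=x_0+S+\frac\ell{2z},\qquad I=[x,\,x+1/z].
\]
Since $z^2\ge2\ell(\ell+1)$, we have $S+g\le z/\ell$, so $I\subset[x_0,z]$. Every point of $I$ is at distance at least $\ell/(2z)$ from $\Pi$.

\medskip\noindent{\em Step 2: the p-values in the gap.}
If $\xi_k\in I$, then $L_k\ge\ell/\kappa=z\ge\xi_k$, and the denominator in (\ref{limit}) is $\Pb(\kappa)$. Also $\kappa x\ge\kappa x_0=\ell-1$. By (\ref{tail}),
\begin{equation}\label{smallp}
p_k\le\frac{\Pb(x+\kappa)}{\Pb(1/2)}\le\frac{e^{1-\ell}\,\Pb(x)}{0.308}<0.18\,\alpha\,\Pb(x).
\end{equation}

\medskip\noindent{\em Step 3: counting them.}
Given $\Pi$, the number $W$ of indices with $\xi_k\in I$ is binomial with $K$ trials. By (\ref{tail}) and $x/z\ge1-1/\ell>0.74$, its success probability is at least
\[
(1-e^{-x/z})\Pb(x)\ge\Pb(x)/2.
\]
Put $z_*=\sqrt{\log K}$. Then $\Pb(x)\ge\Pb(z_*)\ge e^{-z_*^2/2}/(3z_*)$. Chebyshev's inequality gives
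\[
\Prob\big(W<K\Pb(x)/4\mid\Pi\big)\le\frac8{K\Pb(x)}\le24z_*e^{-z_*^2/2}\le K^{-1/3},
\]
where the last step uses $z_*>7.8$. On the complementary event $W\ge K\Pb(z)/4$, and by (\ref{smallp}) at least $W$ p-values are strictly below $\alpha W/K$.

\medskip\noindent{\em Step 4: returning to a finite design.}
Let $O$ be the set of p-value vectors whose $r$th smallest entry is strictly below $\alpha r/K$ for some $r\ge K\Pb(z)/4$. The limit law gives $O$ probability at least $1-K^{-1/3}$ times the right side of (\ref{gap}). As $100e<300$, this is strictly more than the bound in the theorem. The set $O$ is open, so Lemma~\ref{lem:limit} and the portmanteau theorem give that bound for all large $d$. The correlation requirements also hold for all large $d$. \qed

\section*{Appendix B: \textit{Proofs for sparse regression}}

Throughout, $K\ge(33/\alpha)^6$. We first build a polyhedron and then realize it as a selection event.

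\medskip\noindent{\bf Lemma B.1.} {\em There are $\lambda>0$, an integer $D$, a set $\mathcal T\subset\{1,\dots,D\}$ with $|\mathcal T|\le K-2$, and a polyhedron
\[
P=\{y\in\R^{D+1}:\ y_0\ge\lambda,\ \ a_l^\top y\ge0\text{ for }l=1,\dots,F\}
\]
with nonempty interior, on which $y_k\ge y_0$ for all $k\in\mathcal T$, such that the following holds. Call an interior point $y$ good if there are $u>0$ and $J\subset\mathcal T$ with $|J|>Ku/\alpha$ and
\[
y-(y_k-y_0)e_k\in P,\qquad \Pb(y_k)/\Pb(y_0)\le u\qquad\text{for all }k\in J.
\]
Then, for $y\sim N(0,I)$, we have $\Prob(y\text{ is good}\mid y\in P)>b(K,\alpha)$.}

\begin{proof}
{\em Step 1: an exponential model.}
Put
\[
h=\Big\lfloor\frac{\log K}3\Big\rfloor,\qquad G=\Big\lfloor\frac{\alpha e^{h/2}}{20}\Big\rfloor,\qquad m=\Big\lfloor\frac{K-2}G\Big\rfloor,\qquad D=G(m+2).
\]
The assumption on $K$ gives $\alpha e^{h/2}\ge20$. It follows that
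\begin{equation}\label{sizes}
G\ge\frac{\alpha e^{h/2}}{40},\qquad m\ge\frac K{2G},\qquad h\ge0.28\log K .
\end{equation}
Write $w\in\R^D$ in coordinates $s_{gi},Y_{g1},Y_{g2}$, for $g\le G$ and $i\le m$. The set $\mathcal T$ indexes the $s_{gi}$. Define the concave, piecewise linear functions
\[
\psi_1(s)=s/4,\qquad \psi_2(s)=\min(s,2h-s)/4,
\]
and the slacks $E_{gr}=Y_{gr}+\sum_i\psi_r(s_{gi})$ for $r=1,2$. By concavity,
\[
Q=\{w:\ \text{all }s_{gi}\ge0\text{ and all }E_{gr}\ge0\}
\]
is a polyhedron. The sum of all coordinates of $w$ is
\begin{equation}\label{sum}
\one^\top w=\sum_{g,i}\chi(s_{gi})+\sum_{g,r}E_{gr},\qquad \chi(s)=\max(s/2,\,s-h/2).
\end{equation}
Give $Q$ the probability density proportional to $e^{-\one^\top w}$. The change of variables from $(s,Y)$ to $(s,E)$ has unit Jacobian. So all $s_{gi}$ and $E_{gr}$ are independent, the $E_{gr}$ are standard exponential, and the $s_{gi}$ have density proportional to $e^{-\chi}$. Since $\int_0^\infty e^{-\chi}\le2$,
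\begin{equation}\label{window}
\Prob(j\le s_{gi}<j+1)\ge\tfrac12(1-e^{-1})e^{h/2-j}\ge0.316\,e^{h/2-j},\qquad j\ge h .
\end{equation}

{\em Step 2: the staircase.}
For $j=h,\dots,2h-1$ let
\[
\mathcal A_{gj}=\Big\{\frac{j+1}4\le E_{g1}<\frac{j+2}4,\quad E_{g2}\ge\frac{2h-j}4\Big\}.
\]
For fixed $g$ these events are disjoint. Each has probability $e^{-1/4}(1-e^{-1/4})e^{-h/2}\ge0.172\,e^{-h/2}$. The groups are independent, so by (\ref{sizes}) some $\mathcal A_{gj}$ occurs with probability at least
\[
1-\exp(-0.172\,Ghe^{-h/2})\ge1-\exp(-0.0012\,\alpha\log K).
\]
Condition on the slacks and fix such a pair $(g,j)$. Let $J$ be the set of coordinates $s_{gi}$ of group $g$ that lie in $[j,j+1)$. For each of them, $\psi_r(s_{gi})\le E_{gr}$ for $r=1,2$. Since $\psi_r(0)=0$, setting that one coordinate to zero, with all other coordinates of $w$ fixed, leaves $w$ in $Q$.

The size of $J$ is binomial. By (\ref{sizes}), (\ref{window}) and $G\le\alpha e^{h/2}/20$, its mean $\nu$ satisfies
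\[
\nu\ge3.16\,Ke^{-j}/\alpha\ge3.16\,K^{1/3}.
\]
Chebyshev's inequality gives $\Prob(|J|\le\nu/3)\le9/(4\nu)\le K^{-1/3}$. Take $u=e^{-j}$. We have shown that, with probability strictly greater than $b(K,\alpha)$, there are $u$ and $J\subset\mathcal T$ such that
\begin{equation}\label{expgood}
|J|>Ku/\alpha,\quad\text{and}\quad e^{-w_k}\le u,\ \ w-w_ke_k\in Q\ \ \text{for all }k\in J.
\end{equation}

{\em Step 3: passing to a Gaussian model.}
For $y_0\ge\lambda\ge1$ put $w_i=\lambda^2(y_i-y_0)/y_0$, and let $P=\{y:y_0\ge\lambda,\ w\in Q\}$. Multiplying the inequalities of $Q$ by $y_0$ makes them linear and homogeneous in $y$. So $P$ has the stated form, and $y_k\ge y_0$ on $P$ for $k\in\mathcal T$.

Write $y_0=\lambda\rho$ with $\rho=1+t/\lambda^2$. Given $y\in P$, the density of $(t,w)$ on $[0,\infty)\times Q$ is proportional to
\[
\rho^D\exp\Big\{-(D+1)\Big(t+\frac{t^2}{2\lambda^2}\Big)-\rho^2\,\one^\top w-\frac{\rho^2\|w\|^2}{2\lambda^2}\Big\}.
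\]
By (\ref{sum}), $\one^\top w\ge0$ on $Q$. The display is therefore dominated by the integrable function $(1+t)^De^{-(D+1)t-\one^\top w}$. It converges to $e^{-(D+1)t-\one^\top w}$ as $\lambda\to\infty$. Hence the law of $w$ converges in total variation to that of Step 1, and for large $\lambda$ the event (\ref{expgood}) still has probability greater than $b(K,\alpha)$.

Setting $w_k=0$ is the same as replacing $y_k$ by $y_0$. By (\ref{tail}),
\[
\Pb(y_k)/\Pb(y_0)\le e^{-y_0(y_k-y_0)}=e^{-\rho^2w_k}\le e^{-w_k}.
\]
So every interior point that satisfies (\ref{expgood}) is good.
\end{proof}

The next lemma lets us approximate $P$.

\medskip\noindent{\bf Lemma B.2.} {\em Let $P'$ be a polyhedron with nonempty interior, and let the noise $(y,\zeta)$ be standard Gaussian. Let $P_\delta$ be polyhedral selection events for the noise. Suppose each interior point of $P\times P'$ lies in $P_\delta$ for all small $\delta$, and each exterior point lies outside $P_\delta$ for all small $\delta$. Suppose each $k\in\mathcal T$ has $r$ true null hypotheses, whose unit contrasts tend to $(e_k,0)$ as $\delta\to0$, and that there are at most $rK$ hypotheses in all. Then, for all small $\delta$, BH rejects at least $r$ of these true null hypotheses with conditional probability greater than $b(K,\alpha)$.}

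\begin{proof}
By dominated convergence, the conditional density given $P_\delta$ converges almost everywhere to the conditional density given $P\times P'$. Fix a good $y$, with its $u$ and $J$, and an interior point $\zeta$ of $P'$.

For $k\in J$ and $0\le t<y_k-y_0$, the point $(y-te_k,\zeta)$ is interior to $P\times P'$, by convexity. Enclose it in the interior of a small simplex whose vertices are interior points. The vertices, and hence the simplex, lie in $P_\delta$ for all small $\delta$. So (\ref{back}) applies to each contrast attached to $k$. Letting $\delta\to0$ and then $t\uparrow y_k-y_0$ shows that its p-value has upper limit at most $u$.

Since $u<\alpha\,r|J|/(rK)$, BH rejects all $r|J|$ of these hypotheses for all small $\delta$. Fatou's lemma and Lemma B.1 complete the proof.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:proto}}

To the coordinates of Lemma B.1, add one coordinate $y_*$ and $K-2-|\mathcal T|$ spare coordinates. Let $e_0$, the $e_k$ with $k\in\mathcal T$, and the spare coordinate vectors be $K-1$ singleton clusters. The last cluster consists of $e_*$ and the unit vectors
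\[
(e_*-\delta a_l)/c_l,\qquad c_l=\sqrt{1+\delta^2\|a_l\|^2},\qquad l=1,\dots,F.
\]
Use the penalty $\lambda$ of Lemma B.1. Let $P_\delta$ be the event that $e_*$ is the last prototype, that all $K$ prototypes are active, and that all signs are positive.

These prototypes are orthonormal, so the lasso is soft thresholding. Up to a null set, $P_\delta$ says that the $K$ prototype coordinates exceed $\lambda$ and that
\[
-\frac{c_l-1}\delta\,y_*\le a_l^\top y\le\frac{c_l+1}\delta\,y_*,\qquad l=1,\dots,F.
\]
As $\delta\to0$, the left side tends to $0$ and the right side to $\infty$. Recall that $y_k\ge\lambda$ on $P$ for $k\in\mathcal T$. So $P_\delta$ tends to $P\times P'$ in the sense of Lemma B.2, where $P'$ requires the added coordinates to be at least $\lambda$. The contrasts are the prototypes themselves, and all hypotheses are true under $\beta=0$. Lemma B.2 with $r=1$ gives the lower bound.

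For the last assertion, combine (\ref{BY}) with $1-e^{-x}\ge(1-e^{-1})\min(1,x)$. \qed

\subsection*{Proof of Theorem~\ref{thm:lasso}}

We may assume $\tau<1$. Choose $K$ so that $b(K,\alpha)>1-\tau/2$, and an integer $r\ge\max(F+1,2/\tau)$. Take $P$ from Lemma B.1, and put $a_0=e_0$ and $N=F+1+r|\mathcal T|\le rK$.

Let $c_1,\dots,c_N$ list the vectors $a_0,\dots,a_F$, followed by $r$ copies of $e_k$ for each $k\in\mathcal T$. Let $H$ be the $(D+1+N)\times N$ matrix with columns $(c_j,\delta e_j)$, which has full column rank. Set
\[
X=H(H^\top H)^{-1},\qquad \beta=(-\lambda,0,\dots,0)^\top .
\]
Write the noise as $(y,\zeta)\in\R^{D+1}\times\R^N$. The least squares coefficients are $H^\top$ times the response, so
\[
\hat\beta_j=\beta_j+c_j^\top y+\delta\zeta_j .
\]
The contrast for variable $j$ in the full model is proportional to $(c_j,\delta e_j)$.

Now rescale the columns of $X$ to unit norm. This changes neither the directions of the contrasts nor the null hypotheses. By the optimality conditions, the lasso with penalty $\lambda'$ selects all variables with positive signs exactly when $\hat\beta_j>\lambda'\theta_j$ for all $j$. Here the constants $\theta_j$ depend only on the design. Choose $\lambda'>0$ so small that $\lambda'\max_j|\theta_j|\le\delta$.

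As $\delta\to0$, these inequalities become $y_0\ge\lambda$, $a_l^\top y\ge0$ and $y_k\ge0$ for $k\in\mathcal T$. The last of these hold strictly on $P$. So the selection events tend to $P\times\R^N$, and Lemma B.2 applies. With conditional probability greater than $1-\tau/2$, BH rejects at least $r$ true null hypotheses. Only one null hypothesis is false, so the false discovery proportion is then at least $r/(r+1)\ge1-\tau/2$. The conditional FDR is at least $(1-\tau/2)^2\ge1-\tau$. \qed

\section*{Appendix C: \textit{Proofs for calibrated testing}}

\subsection*{Proof of Theorem~\ref{thm:cal}}

The procedure makes exactly $\hat r$ rejections. Fix $y$ and $k\in R$, and let $r_k\ge1$ be the value of $\hat r$ when $U_k$ is replaced by zero. It does not depend on $U_k$. If $k$ is rejected, then $\hat r=r_k$ and $U_k\gamma_k|R|\le r_k$. Averaging over $U_k$ gives
\[
\E\Big[\frac{\one\{k\text{ is rejected}\}}{\hat r\vee1}\;\Big|\;y\Big]\le\frac{\one\{k\in R\}}{\gamma_k(|R|\vee1)}.
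\]
Both $\gamma_k$ and the truth of the $k$th null hypothesis are functions of $S_k$. When that hypothesis is true and $\gamma_k>0$, the right side has conditional mean $\alpha/K$ given $S_k$. When it is true and $\gamma_k=0$, we have $k\notin R$ almost surely. Summing over $k$ gives FDR at most $\alpha$. For the regression procedures $S_k$ includes the whole selection event, so the bound holds conditionally.

If $\gamma_k\le1$ for all $k\in R$, then $r=|R|$ is feasible in the pruning step, and all of $R$ is rejected.

Under $\E_0$, the p-value $p_k$ is uniform given $S_k$. If $k\in R$, then $p_k\le\alpha_0$ and $|R|\ge\lceil Kp_k/\alpha_0\rceil$. Integrating over $p_k$ gives $\gamma_k\le H_K\alpha_0/\alpha$.

Finally, suppose that $|R|$ is nondecreasing in $T_k$, and hence nonincreasing in $p_k$. Let $u$ be the supremum of the values of $p_k$ at which $k\in R$. If there are no such values, or if $u=0$, then $\gamma_k=0$. Otherwise, monotonicity gives $|R|\ge Ku/\alpha_0$ whenever $p_k<u$. So
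\[
\gamma_k\le\frac K\alpha\cdot u\cdot\frac{\alpha_0}{Ku}=\frac{\alpha_0}\alpha. \qed
\]

\subsection*{Proof of Corollary~\ref{cor:pos}}

The assumption says that $\eta_j^\top\eta_l\ge0$ for all $j,l\in M$. The lasso selection event consists of constraints $T_l>t_l$ for $l\in M$, with constants $t_l$, and of constraints on the projection of $y$ orthogonal to the columns of $X_M$ \citep{LSST}. Moving along $\eta_j$ leaves that projection fixed. Hence $\mathcal V_j^+=\infty$ and
\[
p_j=\frac{\Pb(T_j)}{\Pb(T_j-L_j)},\qquad L_j=\min_{l:\ \eta_l^\top\eta_j>0}\frac{T_l-t_l}{\eta_l^\top\eta_j}.
\]
Moving $y$ in the direction $\eta_k$ does not decrease any $T_j$ or any $L_j$. The ratio is nonincreasing in $L_j$, and it is nonincreasing in $T_j$ because $\Pb$ is log-concave. So no p-value increases, and $|R|$ is nondecreasing in $T_k$.

By Theorem~\ref{thm:cal} with $\alpha_0=\alpha$, every $\gamma_k$ is at most one. The calibrated procedure is then BH itself, and its conditional FDR is at most $\alpha$. \qed

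\end{document}
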